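# A short proof of Horel's theorem on partial Brown categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horel proved that the Segal category of cospans in a partial Brown category is Rezk equivalent to its classification diagram. We prove this with explicit natural transformations and a diagonal argument. The proof computes no mapping spaces and no homotopy pullbacks. The main step is to drop the pushout condition from the cospan construction. This gives a product-preserving functor on all relative categories, whose homotopy invariance can be checked on the poset $\{0<1\}$.

## 1. Introduction

Let $M$ be a partial Brown category. The cospans $x\to y\leftarrow z$ whose backward leg is a trivial cofibration can be composed by pushout, and they form a Segal category $W(M)$. Let $N^R(M)$ be Rezk's classification diagram. Definitions are recalled in §2. The main theorem of [Ho] is the following.

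**Theorem A** ([Ho, Theorem 7.5]). *For every partial Brown category $M$, the Segal category $W(M)$ is connected to $N^R(M)$ by a zig-zag of Rezk equivalences, natural in right exact functors.*

### Previous results

Horel's proof passes through a simplicial space $C(M)\supset W(M)$. He shows that $C(M)$ is a Segal space and that the maps $C(M)_n\to C(M)_0^{n+1}$ are quasifibrations. Both steps use sharp maps in Thomason's model structure and Barwick and Kan's form of Quillen's Theorem B. He concludes with Rezk's theorem that Dwyer–Kan equivalences of Segal spaces are Rezk equivalences.

Nuiten [Nu, Theorem 4.8] proved, in dual form and for $\infty$-categories, that the cospan construction models the localization. He first identifies the mapping spaces of the localization using localized covariant model structures. To compare with $N^R(M)$, one adds Mazel-Gee's theorem [MG] that $N^R(M)$ also models the localization. Arakawa and Cnossen [AC25] gave a short proof of that theorem. The mapping-space formula goes back to Weiss [We] and Cisinski [Ci10], and there are more general formulas in [Ci19, §7.2], [ACK] and [AC26]. The most recent of these, [AC26], uses both Theorem B and Mazel-Gee's theorem.

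Raptis and Steimle [RS] show that a span construction models the localization of any relative $\infty$-category. They deduce this from an adjunction between double $\infty$-categories and $\infty$-categories. Their result is a close relative of Theorem B′ below. However, their model omits the non-invertible maps of spans from which the mapping spaces of $W(M)$ are built.

### What is new

Our contribution is the proof. For every relative category $M$ we define simplicial spaces $X(M)$ and $D(M)$, with $X(M)_0$ discrete, and prove the following.

**Theorem B′.** *For every relative category $M$ there are maps*
$$X(M)\xrightarrow{\ \alpha\ }D(M)\xleftarrow{\ \beta\ }N^R(M),$$
*natural in relative functors, such that $\alpha$ is a Rezk equivalence and $\beta$ is a levelwise equivalence.*

For a partial Brown category, $W(M)$ is a subobject of $X(M)$, and the inclusion has an explicit homotopy inverse in each level. This gives Theorem A.

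The whole proof is §3. The routes to Theorem A described above all show that a comparison map is fully faithful, and that step is absent here. We do not use Quillen's Theorems A or B, the Segal condition for $C(M)$ or $N^R(M)$, the Dwyer–Kan criterion, or any theorem about localizations. The only homotopical inputs are the three general facts (F1)–(F3) in §2.

Section 4 contains two complements. We show that Horel's particular zig-zag consists of Rezk equivalences. We also show that the factorizations need not be functorial, as anticipated in [Ho, Remark 2.3]. Up to a comparison of models, the latter statement also follows from [Nu] and [MG].

Some ingredients are borrowed. The resolution by chains of weak equivalences is the one used in [AC25], and it resembles Rezk's completion [Re, §14]. Treating natural weak equivalences as homotopies is standard; see [BK]. The retraction in §3.2 and the replacement of cospans in §3.3 adapt formulas from [Ho, Propositions 5.2 and 6.2]. We prove everything we need about these constructions.

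## 2. Definitions and standard facts

All categories of input data are small. A *space* is a simplicial set, and $N$ denotes the nerve.

A *relative category* is a category with a subcategory of *weak equivalences* containing all objects. *Relative functors* preserve weak equivalences. A *natural weak equivalence* is a natural transformation whose components are weak equivalences. We write $[k]^\sharp$ for the poset $[k]$ with all arrows declared weak equivalences.

For a relative category $M$, let $\mathsf R_n(M)$ be the category of functors $[n]\to M$ and natural weak equivalences. The classification diagram is $N^R(M)_n=N\mathsf R_n(M)$.

A *partial Brown category* [Ho, Definition 2.2] is a relative category with a subcategory of *trivial cofibrations* satisfying the following axioms.

- **(P1)** Isomorphisms are trivial cofibrations, and trivial cofibrations are weak equivalences.
- **(P2)** Weak equivalences satisfy two-out-of-three.
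- **(P3)** Cobase changes of trivial cofibrations along arbitrary maps exist and are trivial cofibrations.
- **(P4)** For each weak equivalence $u\colon z\to y$ there are trivial cofibrations $c_u\colon z\to Z(u)$ and $s_u\colon y\to Z(u)$, and a weak equivalence $r_u\colon Z(u)\to y$, with $r_uc_u=u$ and $r_us_u=\mathrm{id}$. These data are functorial for commutative squares of weak equivalences.

A functor is *right exact* if it preserves weak equivalences, trivial cofibrations and the pushouts in (P3).

Let $T_n$ be the poset of pairs $(p,q)$ with $0\le p\le q\le n$, where $(p,q)\le(p',q')$ means $p'\le p$ and $q\le q'$. Call the elements $(i,i)$ *vertices* and the arrows $(p,q)\to(p',q)$ *backward*. We make $T_n$ a relative category whose weak equivalences are the backward arrows. Applying monotone maps to both coordinates makes $T_\bullet$ cosimplicial. The map
$$\tau\colon T_n\to[n],\qquad \tau(p,q)=q,$$
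is natural in $[n]$.

For a partial Brown category $M$, define a category $\mathsf C_n(M)$ as follows. Its objects are the functors $m\colon T_n\to M$ that send backward arrows to trivial cofibrations and for which the squares
$$
\begin{array}{ccc}
m_{p+1,q-1}&\longrightarrow&m_{p+1,q}\\
\downarrow&&\downarrow\\
m_{p,q-1}&\longrightarrow&m_{p,q}
\end{array}
\qquad(q-p\ge2)\tag{1}
$$
are pushouts. Its morphisms are the natural weak equivalences.

Let $\mathsf W_n(M)\subset\mathsf C_n(M)$ have the same objects, and only those morphisms that are identities at all vertices. By pasting of pushouts, both constructions are simplicial in $n$. Their levelwise nerves are Horel's $C(M)$ and $W(M)$ [Ho, Construction 5.1 and Definition 7.3].

We use three standard facts.

**(F1)** A natural transformation induces a homotopy between the maps on nerves.

**(F2)** [Re, §6 and Theorem 7.2] Simplicial spaces carry a simplicial, cartesian model structure whose cofibrations are the monomorphisms and whose fibrant objects are the complete Segal spaces. Its weak equivalences are the *Rezk equivalences*. They include the levelwise equivalences. They also include the map $E\to *$, where $E_n$ is the discrete space $\{0,1\}^{n+1}$, so that $E$ is the nerve of the free isomorphism.

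Since all objects are cofibrant, $A\times-$ preserves Rezk equivalences for every $A$. We write $\mathrm{Ho}$ for the homotopy category. As in any model category, a map is a weak equivalence exactly when it is invertible in $\mathrm{Ho}$.

**(F3)** A degreewise weak equivalence of bisimplicial sets induces a weak equivalence on diagonals. Likewise, let $A(\bullet)\to B(\bullet)$ be a map of simplicial objects in simplicial spaces such that each $A(k)\to B(k)$ is a Rezk equivalence. Then the map of diagonals is a Rezk equivalence, where $(\operatorname{diag}A)_{n,k}=A(k)_{n,k}$.

Both parts of (F3) are instances of the fact that realization in a simplicial model category preserves degreewise weak equivalences between Reedy cofibrant simplicial objects [Hi, Theorem 18.6.6]. In our two cases realization is the diagonal, and every simplicial object is Reedy cofibrant because its latching maps are monomorphisms.

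## 3. The proof

### 3.1. Cospans without pushouts

For any relative category $M$, define a category $\mathsf X_n(M)$:

- its objects are all relative functors $T_n\to M$;
- its morphisms are the natural weak equivalences that are identities at all vertices.

Put $X(M)_n=N\mathsf X_n(M)$. Then $X$ is a functor from relative categories to simplicial spaces, and it preserves products.

**Lemma 1.** *If there is a natural weak equivalence $F\Rightarrow G$ between relative functors $M\to M'$, then $X(F)=X(G)$ in $\mathrm{Ho}$.*

*Proof.* Let $I=[1]^\sharp$. Evaluation at the vertices gives a map $X(I)\to E$. Its fibre over $(e_0,\dots,e_n)\in E_n$ is the nerve of the poset of monotone maps $m\colon T_n\to\{0<1\}$ with $m_{i,i}=e_i$ for all $i$. This poset has a least element, namely
$$m_{p,q}=\max(e_p,\dots,e_q).$$
Since $E_n$ is discrete, $X(I)\to E$ is a levelwise equivalence.

By (F2), the projection $X(M\times I)=X(M)\times X(I)\to X(M)$ is therefore a Rezk equivalence. Its two sections, given by $0,1\in I$, are thus equal in $\mathrm{Ho}$. The natural weak equivalence is a relative functor $H\colon M\times I\to M'$. Composing the two sections with $X(H)$ gives $X(F)$ and $X(G)$. ∎

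### 3.2. Proof of Theorem B′

Let $M_k$ be the category of relative functors $[k]^\sharp\to M$ and all natural transformations, with objectwise weak equivalences. These form a simplicial relative category with $M_0=M$. Define
$$D(M)=\operatorname{diag}X(M_\bullet),\qquad\text{that is,}\qquad D(M)_{n,k}=X(M_k)_{n,k}.$$
We study the trisimplicial set $X(M_k)_{n,l}$ in two ways: first with $k$ fixed, then with $n$ and $l$ fixed.

*Fix $k$.* Let $\kappa\colon M\to M_k$ be the constant-diagram functor, and let $e\colon M_k\to M$ be evaluation at $k$. Then $e\kappa=\mathrm{id}$, and the maps $x_t\to x_k$ of a chain $x$ define a natural weak equivalence $\eta\colon\mathrm{id}\Rightarrow\kappa e$. By Lemma 1, $X(\kappa)\colon X(M)\to X(M_k)$ is a Rezk equivalence.

These maps are natural in $[k]$. By (F3), their diagonal is a Rezk equivalence
$$\alpha\colon X(M)\to D(M).$$

*Fix $n$ and $l$.* An element of $X(M_k)_{n,l}$ is a relative functor
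$$T_n\times[l]^\sharp\times[k]^\sharp\longrightarrow M\tag{2}$$
that is constant in the $[l]$-direction at each vertex of $T_n$. Hence the simplicial set $k\mapsto X(M_k)_{n,l}$ is the nerve of the following category $\mathsf A_{n,l}$:

- its objects are the chains $m=(m^0\to\dots\to m^l)$ in $\mathsf X_n(M)$, regarded as functors $T_n\times[l]\to M$;
- its morphisms are all natural weak equivalences between these functors, with no condition at the vertices.

Define functors
$$\iota\colon\mathsf R_n(M)\rightleftarrows\mathsf A_{n,l}\colon\rho,\qquad (\iota x)^j_{p,q}=x_q,\qquad(\rho m)_q=m^l_{0,q}.$$
Then $\rho\iota=\mathrm{id}$. The inequalities $((p,q),j)\le((0,q),l)$ in $T_n\times[l]$ give maps
$$m^j_{p,q}\longrightarrow m^l_{0,q}.\tag{3}$$
Each is a weak equivalence, being the composite of a backward arrow and a component of $m^j\to m^l$. So the maps (3) form a natural transformation $\mathrm{id}\Rightarrow\iota\rho$, and $N\iota$ is a weak equivalence by (F1).

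The functor $\iota$ sends $x$ to the constant chain on $x\tau$, so it is natural in $[n]$ and $[l]$. Taking the diagonal $k=l$ and applying (F3) for each $n$, we obtain a levelwise equivalence
$$\beta\colon N^R(M)\to D(M).$$
Both $\kappa$ and $\iota$ are natural in $M$, and hence so are $\alpha$ and $\beta$. ∎

### 3.3. Restoring the pushouts

Now let $M$ be a partial Brown category. Then $\mathsf W_n=\mathsf W_n(M)$ is a full subcategory of $\mathsf X_n=\mathsf X_n(M)$.

**Lemma 2.** *$W(M)$ is a Segal category, and the inclusion $W(M)\to X(M)$ is a levelwise equivalence.*

*Proof.* Let $\Lambda\subset T_n$ be the zig-zag formed by the pairs with $q-p\le1$. We make two observations.

(a) *A diagram $\Lambda\to M$ whose backward arrows are trivial cofibrations extends to an object of $\mathsf W_n$.*

Form the pushouts (1) by induction on $q-p$. At each stage the left vertical arrow is a trivial cofibration. By (P3), the pushout exists and the right vertical arrow is a trivial cofibration.

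(b) *For $a\in\mathsf W_n$ and $m\in\mathsf X_n$, a natural transformation $a|_\Lambda\to m|_\Lambda$ that is the identity at the vertices extends uniquely to a morphism $a\to m$ of $\mathsf X_n$.*

The universal property of the squares (1) in $a$ gives a unique natural extension, again by induction on $q-p$. Its component $a_{p,q}\to m_{p,q}$ commutes with the backward arrows out of $a_{q,q}=m_{q,q}$, so it is a weak equivalence by (P2).

By (a) and (b), the restriction functors $\mathsf W_n\to\mathsf W_1\times_{\mathsf W_0}\dots\times_{\mathsf W_0}\mathsf W_1$ are equivalences of categories. Since $\mathsf W_0$ is discrete, $W(M)$ is a Segal category.

For $m\in\mathsf X_n$, define $\widetilde m\colon\Lambda\to M$ by replacing each of the $n$ cospans in $m|_\Lambda$ as follows:
$$\bigl(x\xrightarrow{\,f\,}y\xleftarrow{\,u\,}z\bigr)\quad\longmapsto\quad\bigl(x\xrightarrow{\,s_uf\,}Z(u)\xleftarrow{\,c_u\,}z\bigr).$$
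By (P4), $\widetilde m$ is functorial in $m$. Since $r_us_uf=f$ and $r_uc_u=u$, the maps $r_u$ define a transformation $\widetilde m\to m|_\Lambda$. It is natural in $m$ and is the identity at the vertices.

Using (a), choose an extension $Qm\in\mathsf W_n$ of each $\widetilde m$. By the existence and uniqueness in (b), $Q$ becomes a functor $\mathsf X_n\to\mathsf W_n$, and $\widetilde m\to m|_\Lambda$ extends to a natural map $Qm\to m$.

Let $i\colon\mathsf W_n\to\mathsf X_n$ be the inclusion. We have constructed $iQ\Rightarrow\mathrm{id}$. Since $i$ is full, this restricts to $Qi\Rightarrow\mathrm{id}$. By (F1), $Ni$ is a weak equivalence. ∎

**Proof of Theorem A.** By Lemma 2 and Theorem B′, all three maps in
$$W(M)\hookrightarrow X(M)\xrightarrow{\ \alpha\ }D(M)\xleftarrow{\ \beta\ }N^R(M)$$
are Rezk equivalences. They are natural in right exact functors. The homotopy inverses $\rho$ and $Q$ do not occur in the zig-zag, so they need not be natural in $[n]$ or $M$. ∎

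## 4. Two complements

Nothing in this section is needed for Theorem A.

### 4.1. Horel's zig-zag

**Proposition 3.** *For a partial Brown category $M$, the inclusion $W(M)\to C(M)$ is a Rezk equivalence. The map $N^R(M)\to C(M)$ given by $x\mapsto x\tau$ is a levelwise equivalence.*

*Proof.* Put $B_n=N\mathsf A_{n,0}$. Restricting a functor (2) with $l=k$ along the diagonal $[k]\to[k]\times[k]$ defines a map $d\colon D(M)\to B$. The composite $d\beta$ is the levelwise equivalence $N\iota$ for $l=0$, so $d$ is a levelwise equivalence. The inclusion $W(M)\to B$ equals the composite
$$W(M)\to X(M)\xrightarrow{\alpha}D(M)\xrightarrow{d}B,$$
so it is a Rezk equivalence.

The category $\mathsf C_n(M)$ is a full subcategory of $\mathsf A_{n,0}$ containing the image of $\iota$. Hence (3) also shows that $N^R(M)\to C(M)$ is a levelwise equivalence. By two-out-of-three, $C(M)\to B$ is a levelwise equivalence, and then $W(M)\to C(M)$ is a Rezk equivalence. ∎

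### 4.2. Non-functorial factorizations

For a category $K$, write $\underline K$ for its nerve regarded as a levelwise discrete simplicial space. Every simplicial space presents an $\infty$-category, namely its fibrant replacement in (F2).

Here we use one more standard fact: a natural transformation of functors between $\infty$-categories is invertible if all its components are [Ke, Tag 01DK]. Transported to simplicial spaces by [JT], it reads as follows.

**(F4)** Let $H\colon A\times\underline{[1]}\to B$ be a map of simplicial spaces. Suppose that, for each point $a$ of $A_0$, the edge $H(a,-)$ is invertible in the $\infty$-category presented by $B$. Then $H(-,0)=H(-,1)$ in $\mathrm{Ho}$.

**Proposition 4.** *Theorem A and Proposition 3 remain true if the data in (P4) are only required to exist for each weak equivalence separately.*

*Proof.* We work with relative categories equipped with a subcategory of trivial cofibrations, containing all objects and contained in the weak equivalences. Functors are required to preserve both classes. Define $X^c\subset X$ using the full subcategories of diagrams whose backward arrows are trivial cofibrations. The functor $X^c$ preserves products, and $x\mapsto x\tau$ gives a natural map $\gamma\colon\underline K\to X^c(K)$. Give $M_k$ the objectwise trivial cofibrations.

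Repeat the arguments above with $X^c$ in place of $X$. Lemma 2 holds with $\widetilde m=m|_\Lambda$, so it no longer uses (P4). The arguments for $\beta$ and for Proposition 3 are unchanged. It remains to replace the one use of Lemma 1, by showing that $X^c(\kappa e)=\mathrm{id}$ in $\mathrm{Ho}$.

Regard $\eta$ as a functor $M_k\times[1]\to M_k$, where only the identities of $[1]$ are weak equivalences. It induces a map
$$X^c(M_k)\times\underline{[1]}\longrightarrow X^c(M_k)$$
with ends $\mathrm{id}$ and $X^c(\kappa e)$, whose component at $x$ is $\gamma(\eta_x)$. By (F4), it suffices to show that $\gamma(\eta_x)$ is invertible.

First, $\gamma$ inverts every trivial cofibration of $M_k$. Indeed, such a map defines a functor $I\to M_k$, where every arrow of $I$ is declared a trivial cofibration. So its image under $\gamma$ comes from an edge of $X^c(I)=X(I)$. This simplicial space is Rezk equivalent to a point by the proof of Lemma 1.

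Next, define $x^{(j)}\in M_k$ by $x^{(j)}_t=x_{\max(j,t)}$. Then $\eta_x$ is the composite
$$x=x^{(0)}\to x^{(1)}\to\dots\to x^{(k)}=\kappa ex.$$
Fix $1\le j\le k$. To a weak equivalence $a\to x_j$ assign the chain
$$\Phi(a)=(a=\dots=a\to x_j\to\dots\to x_k)$$
with $j$ copies of $a$. This is functorial for maps over $x_j$ and preserves trivial cofibrations. The map $x^{(j-1)}\to x^{(j)}$ is $\Phi(u)$, where $u\colon x_{j-1}\to x_j$ is the arrow of $x$.

Choose $c,r,s$ as in (P4), so that $u=rc$ and $rs=\mathrm{id}$. All three are maps over $x_j$. Since $\gamma\Phi(s)$ is invertible, so is $\gamma\Phi(r)$. Since $\gamma\Phi(c)$ is also invertible, so is $\gamma\Phi(u)$. Hence $\gamma(\eta_x)$ is invertible. ∎
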